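\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\numberwithin{equation}{section}
\def\proof{\par\noindent{\sc Proof. }}
\def\endproof{\hfill\rule{5pt}{5pt}\par\medskip}
\def\bT{\mathbb T}\def\bZ{\mathbb Z}\def\bN{\mathbb N}
\def\bC{\mathbb C}\def\bE{\mathbb E}\def\bP{\mathbb P}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cF{\mathcal F}
\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cX{\mathcal X}
\def\e{\varepsilon}\def\s{\sigma}\def\g{\gamma}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Hardy Martingales and the Three Space Problem for Translation Invariant Subspaces of $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $L^1$ embeds into $L^1(\bT)/L^1_\Lambda$, with an absolute constant, whenever $\bZ\setminus\Lambda$ has positive upper Banach density. Bourgain's embedding of $L^1$ into $L^1/H^1_0$ is the case $\Lambda=\bN$. We deduce that the three space problem for $L^1$, which Talagrand answered negatively in general, has a positive answer for translation invariant subspaces: if $G$ is an infinite compact abelian group and $\cX\subseteq L^1(G)$ is closed and translation invariant, then $L^1$ embeds into $\cX$ or into $L^1(G)/\cX$.
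\end{abstract}
\tableofcontents

\section{Introduction}
After fixing notation we recall Bourgain's embedding theorem and the problem behind it. We then state the results and list the steps of the proof.

\subsubsection*{Preliminaries and Notation}
Scalars are complex, $L^1=L^1[0,1]$, and $C$ denotes absolute constants. Null sets are ignored.

\paragraph{Groups.}
Let $G$ be an infinite compact abelian group, written multiplicatively, with Haar probability $\bP$ and expectation $\bE$. Put $\la f,g\ra=\bE f\overline g$. The dual group $\Gamma$ is written additively, and $e_\g$ is the character given by $\g\in\Gamma$. The closed translation invariant subspaces of $L^1(G)$ are the spaces
$$L^1_\Lambda=\{g\in L^1(G):\hat g(\g)=0\text{ for }\g\notin\Lambda\},\qquad\Lambda\subseteq\Gamma .$$

\paragraph{Density.}
We call $G$ \emph{standard} if $G=\bT$, or if $G$ is metrizable and totally disconnected. In the first case let $I_N=\{1,\dots,N\}$. In the second let $(I_N)$ be an increasing sequence of finite subgroups with union $\Gamma$. The upper Banach density of $E\subseteq\Gamma$ is
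$$d^*(E)=\limsup_{N\to\infty}\ \max_{t\in\Gamma}\ |E\cap(t+I_N)|/|I_N| .$$
It is positive if and only if some invariant mean on $\Gamma$ gives positive mass to $E$.

\paragraph{Hardy martingales.}
A function $F\in L^1(\bT^n)$ of mean zero is a Hardy martingale if each of its martingale differences $\Delta_iF(z_1,\dots,z_i)$ lies in $H^1_0(\bT)$ as a function of $z_i$. A function of mean zero which depends only on the signs $\sign\Re z_i$ is a dyadic martingale.

\subsubsection*{Bourgain's Embedding and the Three Space Problem}
J.~Bourgain \cite{b1} proved that there is $\delta>0$, independent of $n$, with
\begin{equation}\label{bourgain}
\|D-F\|_1\ge\delta\|D\|_1
\end{equation}
for all dyadic martingales $D$ and all Hardy martingales $F$ on $\bT^n$. He transferred \eqref{bourgain} to the circle and concluded that $L^1$ embeds into $L^1(\bT)/H^1_0$. P.~F.~X.~M\"uller \cite{m2} derived \eqref{bourgain} from Davis and Garsia inequalities for dyadic perturbations of Hardy martingales. See also \cite{mbook}.

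The space $H^1_0$ is a separable dual and contains no copy of $L^1$. Bourgain's theorem was therefore a test case for the three space problem: given a closed subspace $\cX$ of $L^1$, must $L^1$ embed into $\cX$ or into $L^1/\cX$? M.~Talagrand \cite{tal} later constructed a counterexample. This leaves the question whether $H^1_0$ behaves well because of analyticity, or because it is translation invariant.

The transfer in \cite{b1,m2} does not decide this. To reach $L^1(\bT)/L^1_\Lambda$ it needs the complement of $\Lambda$ to contain a copy of the spectrum of a Hardy martingale, and in particular a translate of the set of all finite sums of an infinite sequence. By an example of E.~Straus (see \cite{hind}), sets of density arbitrarily close to one need not contain such a translate. The closest result known to us which assumes density alone is due to F.~Lust-Piquard \cite{lp}: if $d^*(E)>0$, then the space of continuous functions with spectrum in $E$ contains $c_0$.

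\subsubsection*{The Main Results}

\begin{theor}\label{density}
There is an absolute constant $c>0$ with the following property. Let $G$ be standard and let $E\subseteq\Gamma$ satisfy $d^*(E)>0$. Then there are a set $\Omega_0\subseteq G$ of positive measure and a non-atomic $\s$-algebra $\Sigma$ of Borel subsets of $\Omega_0$ such that
\begin{equation}\label{main}
\|D-g\|_1\ge c\|D\|_1,\qquad D\in L^1(\Omega_0,\Sigma),\quad g\in L^1_{\Gamma\setminus E}.
\end{equation}
In particular $L^1$ embeds into $L^1(G)/L^1_{\Gamma\setminus E}$.
\end{theor}

\begin{theor}\label{three}
Let $G$ be any infinite compact abelian group and $\cX$ a closed translation invariant subspace of $L^1(G)$. Then $\cX$ contains a copy of $L^1$ which is complemented in $L^1(G)$, or $L^1(G)/\cX$ contains a copy of $L^1$.
\end{theor}

\paragraph{Comments:}
\begin{enumerate}
\item By duality, \eqref{main} says that each $\varphi\in L^\infty(\Omega_0,\Sigma)$ is the conditional expectation on $\Omega_0$ of a function with spectrum in $E$, bounded by $\|\varphi\|_\infty/c$. The constant does not depend on the density of $E$.
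\item If $\Lambda\subseteq\bZ$ is a Riesz set, then $L^1_\Lambda$ is a separable dual. Hence $L^1$ embeds into $L^1(\bT)/L^1_\Lambda$ for \emph{every} Riesz set $\Lambda$.
\item Sets of density zero may fail Theorem \ref{density} while their density tends to zero as slowly as we like along a subsequence. Take $E=\bigcup_kq_k\{1,\dots,N_k\}$, with $N_k$ arbitrary and $q_{k+1}$ much larger than $q_kN_k$. As in H.~P.~Rosenthal's example \cite{ros}, the quotient then has a separable dual.
\end{enumerate}

\paragraph{Proving Theorem \ref{density}.}
We look for a bounded function which norms $D$ and almost annihilates $g$.
\begin{enumerate}
\item Inequality \eqref{bourgain} provides a bounded martingale $\Phi$ which norms $D$ and has small, nearly complex Gaussian increments.
\item We cut $\Phi$ into pieces $\Phi_k$ according to the size of the martingale generated by $|D|$. The piece $\Phi_k$ lives on a set of measure at most $2^{-k}$.
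\item The Fourier projection onto $E$ splits as $M_k+R_k$. Here $M_k$ is a finite combination of translations, and the spectral measure of $R_k$ has only small atoms.
\item We perturb each increment of $\Phi_k$ so that its image under $R_k$ is small where the martingale of $g$ is large. Where this is too expensive we stop $\Phi$. A determinant inequality shows that we rarely have to stop.
\item The required function is $\sum M_k\Phi_k$.
\end{enumerate}

\paragraph{Organization:}
Section \ref{mart} contains the martingale tools and Section \ref{det} the determinant inequality. In Section \ref{gauss} we realize the martingales on $G$. Section \ref{emb} proves both theorems. The Appendix treats sets of density zero.

\section{Martingale Tools}\label{mart}

\subsubsection*{The Pairing Estimate}
As in the inequalities of Davis and Garsia \cite{m2}, we separate small increments from large ones. Only the $L^1$ norm of $g$ enters.

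\begin{lemma}\label{pair}
Let $(\cF_j)_{j\ge0}$ be a filtration with conditional expectations $\bE_j$. Let $g$ be integrable, $\lambda,s>0$, and $w_j=1+|\bE_{j-1}g|/\lambda$. If $u_1,\dots,u_n$ are martingale differences with $|u_j|\le s/w_j^2$, then
$$\Big|\Big\la\sum u_j,g\Big\ra\Big|\le16s\|g\|_1+\frac\lambda s\sum\bE\,w_j^3|u_j|^2 .$$
\end{lemma}
\proof
The Hessian of $\phi(z)=(\lambda^2+|z|^2)^{1/2}$ is at least $\lambda^2/\phi^3$. Put $z=\bE_{j-1}g$, $d_j=\bE_jg-z$ and
$$r_j=\phi(z+d_j)-\phi(z)-\nabla\phi(z)\cdot d_j .$$
On the disc of radius $\lambda w_j$ about $z$ we have $\phi\le2\lambda w_j$. Hence $r_j\ge|d_j|^2/(16\lambda w_j^3)$ if $|d_j|\le\lambda w_j$. Otherwise convexity gives $r_j\ge|d_j|/(16w_j^2)$. In both cases
$$|u_jd_j|\le16sr_j+(\lambda/s)w_j^3|u_j|^2 .$$
The sum $\sum\bE r_j$ telescopes, and it is at most $\|g\|_1$ since $\lambda\le\phi(z)\le\lambda+|z|$. Finally $\la u_j,g\ra=\la u_j,d_j\ra$.
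\endproof

\subsubsection*{Hardy Martingales with Small Increments}
Apply the Hahn--Banach theorem to \eqref{bourgain} and subtract the mean. This gives an absolute constant $C_B\ge1$ such that
\begin{equation}\label{dual}
\parbox{0.8\textwidth}{every dyadic martingale $\varphi$ with $|\varphi|\le1$ is the conditional expectation, given the signs, of a Hardy martingale $F$ with $|F|\le C_B$.}
\end{equation}
We need a discrete form of \eqref{dual}. Approximating analytic functions by martingales with small steps is an idea of G.~A.~Edgar \cite{edgar}.

A standard Gaussian variable is a centered complex Gaussian $\xi$ with $\bP(|\xi|>t)=e^{-t^2}$. A \emph{quantizer} is a finite valued map $q:\bC\to\bC$, odd almost everywhere and with $\Re q\neq0$, whose level sets have positive measure and null boundary.

\begin{lemma}\label{block}
Let $a\in\bN$ and $\e>0$. There are $L\ge4$, $h>0$, $J\in\bN$ with $Lh\le\e$ and $Jh^2\le\e L^2$, a quantizer $q$, mutually independent standard Gaussians $\xi_1,\dots,\xi_J$, and a variable $z$ on the same probability space, uniform on $\bT$, such that $y_j=q(\xi_j)$ and $\zeta_j=y_j1_{\{|y_j|\le L\}}$ satisfy the following.
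\begin{enumerate}
\item $\bE|\xi_j-\zeta_j|^2\le3/L^2$.
\item There is a symmetric sign $\s=\s(y_1,\dots,y_J)$ with $\bP(\s\ne\sign\Re z)\le\e$.
\item If $\pi$ is an analytic polynomial of degree at most $a$ with $\pi(0)=0$ and $\|\pi\|_\infty\le2C_B$, there are $H_j=H_j(y_1,\dots,y_{j-1})$ with $|H_j|\le h$ and $\|\pi(z)-\sum H_j\zeta_j\|_2\le\e$.
\end{enumerate}
\end{lemma}
\proof
Let $(B_t)$ be complex Brownian motion with $\bE|B_t|^2=t$, let $t_*$ be its exit time from the unit disc, and put $z=B_{t_*}$. Then
$$\pi(z)=\int_0^\infty U_t\,dB_t,\qquad U_t=\pi'(B_t)1_{\{t<t_*\}},\qquad|U_t|\le b:=2C_Ba .$$
The approximations below are linear in $\pi$, hence uniform in $\pi$.

First choose $T$ so large that the integral over $t>T$ is small in $L^2$ and $\bP(t_*>T)$ is small. Next choose $L$ so that $b^2T/L^2$ is small. Divide $[0,T]$ by points $t_j$ into $J=2^r$ equal parts, and let $\xi_j$ be the normalized increments of $B$. Put $h=b(T/J)^{1/2}$ and
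$$H_j=(T/J)^{1/2}\,\bE(U_{t_{j-1}}\mid\xi_1,\dots,\xi_{j-1}).$$
By martingale convergence and the It\^o isometry, $\sum H_j\xi_j\to\int_0^TU_t\,dB_t$ in $L^2$ as $r\to\infty$. Fix $r$ so large that this error is small, that $Lh\le\e$, and that $\sign\Re z$ is close to its conditional expectation given $(\xi_j)$.

Finally take $q$ so fine that conditioning on $(y_j)$ in place of $(\xi_j)$ changes little, and that (1) holds. This is possible since $\bE|\xi|^21_{\{|\xi|>L\}}\le2/L^2$. Replacing $\xi_j$ by $\zeta_j$ in the sum causes a mean square error of at most $3Jh^2/L^2=3b^2T/L^2$. For $\s$ take the sign of $\bE(\sign\Re z\mid y_1,\dots,y_J)$, and $\sign\Re y_1$ where this vanishes. It is an odd function of $(y_j)$, hence symmetric.
\endproof

\paragraph{The model.}
Let $\e_i=4^{-i}/(100C_B)$. Choose $a_i$ so large that multiplying a uniform $z\in\bT$ by an independent variable, whose density is the Fej\'er kernel of degree $a_i$, changes $\sign\Re z$ with probability at most $\e_i$. Apply Lemma \ref{block} to $(a_i,\e_i)$, independently for $i=1,2,\dots$. We obtain $L_i,h_i,J_i,q_i,z_i,\s_i$ with
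\begin{equation}\label{par}
L_ih_i\le4^{-i},\qquad h_i^2/L_i^2\le4^{-i}/J_i .
\end{equation}
List all the variables $y$ as one independent sequence $y_1,y_2,\dots$, and likewise the $\zeta_j$. The $J_i$ consecutive indices belonging to $i$ form the \emph{block} $\cB_i$. Note that $\bE\zeta_j=0$ and $\bE|\zeta_j|^2\ge1/4$. Put $C_0=C_B+2$.

\begin{prop}\label{norming}
Let $n\ge k_0+2$. Let $D=D(\s_1,\dots,\s_n)$ vanish outside $\{\s_1=\dots=\s_{k_0+1}=1\}$, with $\|D\|_1=1$. Then there are
$$H_j=H_j(y_1,\dots,y_{j-1}),\qquad|H_j|\le h_i,\qquad j\in\cB_i,\quad k_0<i\le n,$$
vanishing outside $\{\s_1=\dots=\s_{k_0}=1\}$, such that all partial sums of $\Phi=\sum H_j\zeta_j$ are bounded by $C_0$, and $\Re\la\Phi,D\ra\ge1/2$.
\end{prop}
\proof
The function $\varphi=\s_{k_0+1}\sign D(1,\dots,1,\s_{k_0+2},\dots,\s_n)$ has mean zero and $\la\varphi,D\ra=1$. Let $F$ be the Hardy martingale in the coordinates $k_0<i\le n$ which \eqref{dual} assigns to it. Let $F^0$ be the convolution of $F$ with the product of the Fej\'er kernels of degrees $a_i$. Thus $F^0(z)=\bE_wF(zw)$ with independent Fej\'er distributed $w_i$.

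Let $D'$ arise from $D$ by replacing $\s_i$ with $\sign\Re(z_iw_i)$ for $i>k_0$. Then $\la F(zw),D'\ra=1$. Changing one sign at a time gives $\|D-D'\|_1\le4\sum\e_i$. Hence
$$\Re\la F^0(z),D\ra\ge1-4C_B\sum\e_i .$$
Let $F_i$ be the conditional expectation of $F^0(z)$ given the $y_j$ of the first $i$ blocks. Once the earlier blocks are fixed, $F_i-F_{i-1}$ is the conditional expectation of $\pi(z_i)$ for a polynomial $\pi$ as in Lemma \ref{block}. The lemma supplies $H_j$, $j\in\cB_i$, such that $F_i-F_{i-1}-\sum_{\cB_i}H_j\zeta_j$ has $L^2$ norm at most $\e_i$. Let $r_i$ be the maximal function of this error in the filtration of $(y_j)$, and $r=\sum r_i$. The conditional expectation of $|D|$ given the first $i$ blocks is at most $2^i$. So Doob's inequality gives $\bE r|D|\le\sum2^{i+1}\e_i$.

The partial sums of $\sum H_j\zeta_j$ are bounded by $C_B+r$. Stop them when their modulus first exceeds $C_B+1$, and call the result $\Phi$. Its partial sums are bounded by $C_0$, and $|\Phi-F_n|\le4C_Br$. By the choice of $\e_i$ we get $\Re\la\Phi,D\ra\ge1/2$. Multiplying all $H_j$ by the indicator of $\{\s_1=\dots=\s_{k_0}=1\}$ does not affect this.
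\endproof

\section{Multipliers and Determinants}\label{det}
From here to the end of the proof of Theorem \ref{density}, $G$ is standard and $d^*(E)>0$. For $k\ge1$ put
$$s_k=2^{-k/600},\qquad b_k=2^{-k/5}=s_k^{120}.$$

\subsubsection*{Splitting the Fourier Projection}
By the Krein--Milman theorem there is an extreme invariant mean $m$ on $\Gamma$ with $d=m(1_E)>0$. We regard $m$ as an ergodic measure on the Stone--\v Cech compactification of $\Gamma$. Let $\nu$ be the spectral measure of $1_E$, defined by
$$m\big(1_E(\cdot+\g)1_E\big)=\int_Ge_\g\,d\nu .$$
By ergodicity, the eigenspace of the translations in $L^2(m)$ belonging to $\theta\in G$ is spanned by $\g\mapsto e_\g(\theta)$. Hence the numbers $c_\theta=m(\g\mapsto1_E(\g)\overline{e_\g(\theta)})$ satisfy
$$\nu(\{\theta\})=|c_\theta|^2,\qquad|c_\theta|\le c_1=d=\nu(G)\le1 .$$
For $u\in\ell^\infty(\Gamma)$ let $T_u$ be the Fourier multiplier $T_ue_\g=u(\g)e_\g$. Define
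\begin{equation}\label{split}
\Theta_k=\{\theta:|c_\theta|>b_k\},\qquad M_kf(x)=\sum_{\theta\in\Theta_k}c_\theta f(x\theta),\qquad R_k=T_{1_E}-M_k .
\end{equation}
The set $\Theta_k$ is finite and $\sum_{\Theta_k}|c_\theta|\le1/b_k$. The symbol of $R_k$ has spectral measure $\nu_k=\nu|_{G\setminus\Theta_k}$.

\subsubsection*{The Crossed Product}
Let $\cA$ be the algebra of finite sums $a=\sum_\alpha e_\alpha T_{u_\alpha}$, $u_\alpha\in\ell^\infty(\Gamma)$, acting on trigonometric polynomials. Its natural image in the finite von Neumann algebra $\cM=L^\infty(m)\rtimes\Gamma$ is dense in $L^2(\cM)$. We use the same letter for an element of $\cA$ and its image. The algebra $\cM$ contains $L^\infty(G)$. The trace $\tau$ and the trace preserving conditional expectation $\Pi$ onto $L^\infty(G)$ are given by
$$\tau(a)=m(u_0),\qquad\Pi(a)=\sum m(u_\alpha)e_\alpha .$$
For $a\in\cA$ and $H\in L^\infty(G)$, expanding both sides shows that
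\begin{equation}\label{means}
\begin{aligned}
\Pi(aa^*)(x)&=m\big(\g\mapsto|(ae_\g)(x)|^2\big),\\
\|a-H\|_{L^2(\cM)}^2&=m\big(\g\mapsto\|ae_\g-He_\g\|_2^2\big).
\end{aligned}
\end{equation}
Moreover
\begin{equation}\label{conv}
\Pi(R_kHR_k^*)(x)=\int H(x\theta)\,d\nu_k(\theta).
\end{equation}
For characters $H$ this is the definition of the spectral measure, and the general case follows by weak$^*$ continuity.

\subsubsection*{The Cost of a Correction}
Let $S\subseteq G$ be measurable and $W\ge0$ a bounded weight. Put
$$V=W^{1/2}R_k1_S\in\cM,\qquad\beta(k,S,W)=\Pi\big(V^*V(1+V^*V)^{-1}\big).$$
The function $\beta$ is supported in $S$ and $0\le\beta\le1$. If $H\in L^\infty(G)$ is supported in $S$, completing the square gives
\begin{equation}\label{cost}
\min_{K\in1_SL^2(\cM)}\Big(\|K-H\|_2^2+\|W^{1/2}R_kK\|_2^2\Big)=\bE|H|^2\beta(k,S,W),
\end{equation}
with minimizer $K=(1+V^*V)^{-1}H$. Since $H$ is arbitrary, \eqref{cost} implies
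\begin{equation}\label{mono}
\beta(k,S,W)\le\beta(k,S',W')\ \text{ on }S',\qquad\text{if }S'\subseteq S,\ W\le W' .
\end{equation}
The point of the next estimate is that it does not depend on the number of steps. For matrices, telescoping of logarithmic determinants is a known device in the theory of least squares \cite{lw}.

\begin{prop}\label{logdet}
Let $A_1\subseteq\dots\subseteq A_n\subseteq A$ and $B$ be measurable sets. Let $S_j\supseteq A_j\setminus B$ and $0\le W_j\le W\in L^\infty(G)$. Put $v(x)=\int1_A(x\theta)\,d\nu_k(\theta)$. Then for $\kappa>0$,
$$\bP\Big(\max_j\beta(k,S_j,W_j)>\kappa\Big)\le\bP(B)+\frac1\kappa\,\bE\log(1+Wv).$$
\end{prop}
\proof
The map $Q\mapsto\tau\log(1+Q)$ is concave on the positive cone of $\cM$. Therefore
\begin{equation}\label{tangent}
\tau\log(1+Q)\le\tau\log(1+Q')+\tau\big((1+Q')^{-1}(Q-Q')\big).
\end{equation}
Put $S'_l=A_l\setminus B$, $S'_0=\emptyset$, $V_l=W^{1/2}R_k1_{S'_l}$ and $Q_l=V_lV_l^*$. Let $\beta^*$ be equal to $\beta(k,S'_l,W)$ on $S'_l\setminus S'_{l-1}$, and to zero outside $S'_n$. We have $V_l^*V_l(1+V_l^*V_l)^{-1}=V_l^*(1+Q_l)^{-1}V_l$. So by \eqref{tangent},
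$$\begin{aligned}
\bE\,\beta^*1_{S'_l\setminus S'_{l-1}}&=\tau\big((1+Q_l)^{-1}(Q_l-Q_{l-1})\big)\\
&\le\tau\log(1+Q_l)-\tau\log(1+Q_{l-1}).
\end{aligned}$$
Sum over $l$. Then use \eqref{tangent} with $Q=Q_n$, $Q'=\Pi Q_n$, together with \eqref{conv}:
$$\bE\beta^*\le\tau\log(1+Q_n)\le\bE\log(1+\Pi Q_n)\le\bE\log(1+Wv).$$
By \eqref{mono}, $\beta(k,S_j,W_j)\le\beta^*$ on $A_j\setminus B$. We read $\beta(k,S_j,W_j)$ in the statement as a function on $A_j$, extended by zero; this changes nothing when $S_j\subseteq A_j$, the only case we use. Chebyshev's inequality finishes the proof.
\endproof

\section{Gaussian Polynomials and Truncation}\label{gauss}
A \emph{Jordan set} is a subset of $G$ with null boundary. A \emph{step function} is one that is measurable for a finite algebra of Jordan sets. Jordan sets approximate all Borel sets in measure. Each Jordan set contains Jordan subsets of every smaller measure, because $G$ carries a continuous real function with non-atomic distribution.

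We now realize the model of Section \ref{mart} on $G$. Given a finite algebra $\cF$, a \emph{$k$-weight for $\cF$} is a function $W=s_k^4w^4$, where $w$ is $\cF$-measurable, takes positive integer values, and has $\bE w\le4$. There are only finitely many such weights.

\begin{theor}\label{realize}
There are finite algebras $\cF_0\subseteq\cF_1\subseteq\dots$ of Jordan sets, and $\cF_j$-measurable functions $y_j$, independent of $\cF_{j-1}$ and distributed as in the model, with the following properties.
\begin{enumerate}
\item If $\phi,\phi'\ge0$ are functions of finitely many $y_j$, then
\begin{equation}\label{indep}
\iint_{\theta\ne\theta'}\bE_x\big[\phi(x\theta)\phi'(x\theta')\big]\,d\nu(\theta)\,d\nu(\theta')\le2\,\bE\phi\,\bE\phi' .
\end{equation}
\item If $l\le j\in\cB_i$ and $\theta,\theta'\in\Theta_i$, then $x\mapsto y_l(x\theta'\theta^{-1})$ is $\cF_j$-measurable.
\item Let $j\in\cB_i$, $k<i$, $S\in\cF_{j-1}$, and let $W$ be a $k$-weight for $\cF_{j-1}$. There is a set $X=X(j,k,S,W)\in\cF_j$ with
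\begin{equation}\label{X}
\bP\big(X\,\triangle\,\{\beta(k,S,W)>s_k^3\}\big)\le4^{-i}/J_i
\end{equation}
for which the following holds. For each $\cF_{j-1}$-measurable $H$ with $|H|\le h_i1_S$ there are a trigonometric polynomial $\psi$ and $\cF_j$-measurable $u,u'$ with $\bE_{j-1}u=\bE_{j-1}u'=0$, such that
\begin{gather}
\|\psi-1_{X^c}H\zeta_j-u\|_\infty+\|R_k\psi-u'\|_\infty\le4^{-i}/J_i,\label{r1}\\
|u|\le C4^{-i}1_S,\qquad|u'|\le C4^{-i}W^{-1/2},\label{r2}\\
\bE|u|^2+\bE W|u'|^2\le Cs_k^3\,\bE|H|^2+C4^{-i}/J_i.\label{r3}
\end{gather}
\end{enumerate}
\end{theor}

Each $y_j$ will be a quantized Gaussian polynomial
\begin{equation}\label{Z}
Z=|I|^{-1/2}\sum_{\g\in I}\xi_\g e_\g,\qquad I=t_N+I_N,
\end{equation}
with independent standard Gaussians $\xi_\g$. Lemma \ref{trunc} turns the minimizer in \eqref{cost} into a bounded function. Its method comes from discrepancy theory \cite{glu,roth}.

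\begin{lemma}\label{trunc}
Let $h,\e>0$ and $L\ge1$. Consider finitely many data $(k,S,W,H)$, where $S$ is a Jordan set, $W>0$ and $H$ are step functions, and $|H|\le h1_S$. The $t_N$ can be chosen so that, with probability tending to one as $N\to\infty$, each datum admits a trigonometric polynomial $\psi$ with
\begin{gather*}
|\psi|\le CLh1_S+\e,\qquad|R_k\psi|\le CLhW^{-1/2},\\
\|\psi-HZ\|_2^2+\bE W|R_k\psi|^2\le C\big(\bE|H|^2\beta(k,S,W)+h^2/L^2\big).
\end{gather*}
The spectra of these polynomials lie in non-random sets which eventually avoid each finite subset of $\Gamma$.
\end{lemma}
\proof
\emph{Step 1. Approximation in $\cA$.} Fix a datum and let $K$ be the minimizer in \eqref{cost}. Put $K_1=K$, $K_2=R_kK$, and
$$v_1=h1_S+\e',\qquad v_2=hW^{-1/2},$$
where $\e'$ is a small absolute multiple of $\e/L$. We have $K=1_SK$, $\|K\|_2\le h$ and $\|W^{1/2}R_kK\|_2\le h$. Hence $\bE[\Pi(K_lK_l^*)/v_l^2]\le1$ for $l=1,2$. Replace $v_l$ by a continuous minorant which has the same minimum and differs from it only on a set of small measure. Then choose $a\in\cA$ so close to $K$ in $L^2(\cM)$ that $a_1=a$ and $a_2=R_ka$ satisfy
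\begin{gather}
\bE[\Pi(a_la_l^*)/v_l^2]\le2,\label{t1}\\
\|a_1-H\|_2^2+\|W^{1/2}a_2\|_2^2<\bE|H|^2\beta+h^2/L^2=:\eta.\label{t2}
\end{gather}

\emph{Step 2. The choice of $t_N$.} By the mean ergodic theorem, the average of $u\in\ell^\infty(\Gamma)$ over $t+I_N$, as a function of $t$, tends to $m(u)$ in $L^2(m)$. Sets of positive mean are infinite. So we can choose $t_N$ such that finitely many prescribed averages converge to their means, and such that $I$ eventually avoids each finite set. In view of \eqref{means} we arrange the following for all data. The variance of $(a_lZ)(x)$ tends to $\Pi(a_la_l^*)(x)$ uniformly in $x$. The expected value of the quadratic form
$$Q(\xi)=\|aZ-HZ\|_2^2+\|W^{1/2}R_kaZ\|_2^2$$
tends to the left hand side of \eqref{t2}.

\emph{Step 3. Sampling.} If $G=\bT$, let $G_N$ consist of the roots of unity of order $4N$. Otherwise let $G_N$ contain one point from each coset of $I_N^\perp$. The sets $G_N$ are equidistributed and $|G_N|\le4|I|$. Let $v>0$ be continuous and $\Gamma'\subseteq\Gamma$ finite. For large $N$, every polynomial $f$ with spectrum in $I+\Gamma'$ satisfies
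\begin{equation}\label{sample}
|f|\le v\ \text{ on }G_N\quad\Longrightarrow\quad|f|\le Cv\ \text{ on }G .
\end{equation}
In the totally disconnected case this holds because $|f|$ is constant on the cosets. On $\bT$, shift the spectrum into $[-N,N]$ and recover $f$ from its samples with the de la Vall\'ee Poussin kernel, which is bounded by $C\min(N,N^{-1}t^{-2})$ at $e^{it}$.

\emph{Step 4. Truncation.} Consider the closed symmetric convex set
$$\cK=\{\xi\in\bC^I:\ Q(\xi)\le2\eta,\ \ |a_lZ|\le Lv_l\text{ on }G_N,\ l=1,2\}.$$
For large $N$ the first condition has probability at least $1/2$. A centered complex Gaussian of variance $\varsigma^2$ has modulus at most $t$ with probability $1-e^{-t^2/\varsigma^2}\ge e^{-\varsigma^2/t^2}$. By the Gaussian correlation inequality \cite{roy}, the measure of an intersection of symmetric convex sets is at least the product of their measures. With \eqref{t1} this gives, for large $N$,
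$$\operatorname{Prob}(\cK)\ge\tfrac12\exp(-24|I|/L^2).$$
Gaussian concentration \cite{led} states that
$$\operatorname{Prob}(\operatorname{dist}(\xi,\cK)>r)\le e^{-r^2/4}/\operatorname{Prob}(\cK).$$
Take $r^2=100|I|/L^2$. With probability tending to one there is then $\xi'\in\cK$ whose polynomial $Z'$ satisfies $\|Z-Z'\|_2\le10/L$. Put $\psi=aZ'$. The pointwise bounds follow from \eqref{sample}. The quadratic bound follows from $Q(\xi')\le2\eta$ and $\|H(Z-Z')\|_2\le10h/L$.
\endproof

\paragraph{Proof of Theorem \ref{realize}.}
Let $\omega$ be the image of $\nu\times\nu$, restricted to $\{\theta\neq\theta'\}$, under $(\theta,\theta')\mapsto\theta'\theta^{-1}$. It has mass at most one and no mass at the identity. Let $\cF_0$ be trivial. Suppose that $\cF_{j-1}$ is constructed, with $j\in\cB_i$.

For each of the finitely many triples $(k,S,W)$ choose a Jordan set $X$ with \eqref{X}. Let $\cF'$ be generated by $\cF_{j-1}$ and these sets. Fix $\e>0$, small in terms of $L_i,h_i,J_i$ and $i$. For each triple choose a finite $\e$-net, in the supremum norm, of the admissible functions $H$. Apply Lemma \ref{trunc}, with $h=h_i$ and $L=L_i$, to the data $(k,S,W,1_{X^c}H')$, where $H'$ runs through the net.

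\emph{The function $y_j$.} For $x\neq x'$ the variables $Z(x),Z(x')$ are standard and their covariance tends to zero. Computing variances, we see that two limits hold in probability.
\begin{itemize}
\item On each atom of $\cF'$, the distribution of $q_i(Z(x))$ tends to that of $q_i(\xi)$.
\item On each fixed set of pairs $(x,\theta)$ of positive $\bP\times\omega$ measure, the distribution of $\big(q_i(Z(x)),q_i(Z(x\theta))\big)$ tends to that of two independent copies of $q_i(\xi)$.
\end{itemize}
For the second limit note that, for two independent pairs, the points $x$, $x\theta$, $x'$, $x'\theta'$ are almost surely distinct. Furthermore, by Lemma \ref{block} (1), with probability at least $1/2$,
$$\|Z-q_i(Z)1_{\{|q_i(Z)|\le L_i\}}\|_2^2\le6/L_i^2 .$$
Take $N$ large, and fix a realization for which this inequality and the conclusion of Lemma \ref{trunc} hold, and for which the distributions above are close to their limits. Change $q_i(Z)$ on a set of measure $o(1)$ to get a step function $y_j$ which has exactly the law of $q_i(\xi)$ and is independent of $\cF'$. Then $\|Z-\zeta_j\|_2^2\le7/L_i^2$.

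The $y_l$ take finitely many values. By the second limit we can therefore ensure, inductively, that the law of $(y_l(x),y_l(x\theta))_{l\le j}$ under $\bP\times\omega$ is at most $\prod_{l\le j}(1+4^{-l})\le2$ times the product law. This is (1).

\emph{The functions $u,u'$.} The polynomials $\psi$ and $R_k\psi$ are bounded independently of $N$, and their spectra escape to infinity. So we may also assume $|\bE_{j-1}\psi|,|\bE_{j-1}R_k\psi|\le\e$. Let $\cF_j\supseteq\cF'$ be so fine that $y_j$ is measurable, that (2) holds, and that $\bE_j$ changes each $\psi$ and $R_k\psi$ by at most $\e$.

Given $H$, take the polynomial $\psi$ belonging to a nearest point $H'$ of the net, and put
$$u=1_S(\bE_j-\bE_{j-1})\psi-1_{X^c}H\zeta_j,\qquad u'=(\bE_j-\bE_{j-1})R_k\psi .$$
These are martingale differences, since $\zeta_j$ is independent of $\cF'$. As $|\psi|\le\e$ outside $S$, we have \eqref{r1}. By \eqref{X},
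$$\bE|1_{X^c}H|^2\beta\le s_k^3\,\bE|H|^2+4^{-i}/J_i .$$
Now \eqref{r2} and \eqref{r3} follow from Lemma \ref{trunc} and \eqref{par}.
\endproof

\section{The Embedding Theorem}\label{emb}

\subsubsection*{Proof of Theorem \ref{density}}
Take $(\cF_j)$ and $(y_j)$ from Theorem \ref{realize}. The signs $\s_i$ and the variables $\zeta_j$ are now functions on $G$. Let $k_0$ be large, depending only on $d$, and write $\eta_0=\sum_{k\ge k_0}s_k$. Put
$$\Omega_0=\{\s_1=\dots=\s_{k_0+1}=1\},$$
and let $\Sigma$ be generated on $\Omega_0$ by the remaining signs.

It suffices to prove \eqref{main} when $D$ depends on $\s_1,\dots,\s_n$, $\|D\|_1=1$ and $\|g\|_1\le2$. Let $\Phi=\sum H_j\zeta_j$ be given by Proposition \ref{norming}. Throughout, $j\in\cB_i$ and $k_0\le k<i\le n$.

\paragraph{Step 1. Stages.}
Let $\rho_i=\bE(|D|\mid\s_1,\dots,\s_i)$. This is also $\bE_j|D|$ for the last $j\in\cB_i$. We have $\rho_{i+1}\le2\rho_i$, and $\rho_{k_0}$ takes only the values $0$ and $2^{k_0}$. Define
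$$n_k=\min\{i:k_0\le i<n,\ \rho_i\ge2^k\},\qquad A_k=\{n_k<\infty\}.$$
Then $\bP(A_k)\le2^{-k}$, and $k\le n_k<n_{k+1}$ on $A_k$. We say that $x$ is \emph{in stage $k$} at time $j$ if $n_k(x)<i\le n_{k+1}(x)$. In that case $\rho_i(x)<2^{k+2}$. Each point of $A_{k_0}$ is in exactly one stage at each time, and all $H_j$ vanish outside $A_{k_0}$.

Let
$$A'_k=\{x\in A_k:\ n_k(x\theta'\theta^{-1})>n_k(x)\text{ for all }\theta\ne\theta'\text{ in }\Theta_k\}.$$
By this definition,
\begin{equation}\label{disj}
\text{the sets }A'_k\theta^{-1},\ \theta\in\Theta_k,\text{ are pairwise disjoint.}
\end{equation}
Each point of $\Theta_k$ has $\nu$-mass at least $b_k^2$. So \eqref{indep} gives
\begin{equation}\label{coll}
\bP(A_k\setminus A'_k)\le2b_k^{-4}4^{-k}\le2s_k2^{-k}.
\end{equation}
The sets $A_{k,j}=A'_k\cap\{n_k<i\}$ increase with $j$. They belong to $\cF_{j-1}$ by Theorem \ref{realize} (2).

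\paragraph{Step 2. Weights.}
Put $g^{(k)}=1_{A'_k}M_k^*g$. By \eqref{disj} we have $\|g^{(k)}\|_1\le\|g\|_1\le2$. Let
$$\mu_k=2^k/s_k,\qquad\lambda_k=2^ks_k^3\ge1,$$
and define
$$S_{k,j}=A_{k,j}\cap\{|\bE_{j-1}g^{(k)}|\le\mu_k\},\qquad W_{k,j}=s_k^4\big\lceil1+|\bE_{j-1}g|/\lambda_k\big\rceil^4 .$$
Then $W_{k,j}$ is a $k$-weight for $\cF_{j-1}$. Let $X_{k,j}=X(j,k,S_{k,j},W_{k,j})$. By Doob's inequality, the set $B_k=\{\max_j|\bE_{j-1}g^{(k)}|>\mu_k\}$ has measure at most $2s_k2^{-k}$. We claim that
\begin{equation}\label{rare}
\bP\Big(\bigcup_jX_{k,j}\Big)\le Cs_k2^{-k}.
\end{equation}

Put $g^*=\max_j|\bE_{j-1}g|$, $W=s_k^4(2+g^*/\lambda_k)^4$ and $v(x)=\int1_{A_k}(x\theta)\,d\nu_k(\theta)$. By \eqref{X} and Proposition \ref{logdet} with $\kappa=s_k^3$, it is enough to show that
\begin{equation}\label{log}
\bE\log(1+Wv)\le Cs_k^42^{-k}.
\end{equation}
We have $\bE v\le2^{-k}$. The atoms of $\nu_k$ have mass at most $b_k^2$. Separating the diagonal and using \eqref{indep}, we get
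$$\bE v^2\le b_k^22^{-k}+2\cdot4^{-k}\le3b_k^22^{-k}.$$
The set $\{g^*\le\lambda_k\}$ contributes at most $81s_k^42^{-k}$ to \eqref{log}. On its complement use $\log(1+t)\le16t^{1/16}$, H\"older's inequality, and $\bP(g^*>t)\le2/t$. The contribution is at most
$$\begin{aligned}
C\Big(\bE(g^*/\lambda_k)^{8/31}1_{\{g^*>\lambda_k\}}\Big)^{31/32}(\bE v^2)^{1/32}
&\le C\lambda_k^{-31/32}(b_k^22^{-k})^{1/32}\\
&\le Cs_k^{-3}b_k^{1/16}2^{-k}.
\end{aligned}$$
Since $b_k=s_k^{120}$, this proves \eqref{log} and \eqref{rare}.

\paragraph{Step 3. Stopping.}
Let $t(x)$ be the first time $j$ at which $x$ is in some stage $k$ and $x\notin S_{k,j}\setminus X_{k,j}$. Put $t(x)=\infty$ if there is no such time. The points stopped in stage $k$ lie in $(A_k\setminus A'_k)\cup B_k\cup\bigcup_jX_{k,j}$. The set of points stopped in stage $k$ during block $i$ is measurable at the end of that block, and on it $\rho_i<2^{k+2}$. So \eqref{coll} and \eqref{rare} give
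\begin{equation}\label{loss}
\bE|D|1_{\{t<\infty\}}\le\sum_k2^{k+2}\,Cs_k2^{-k}\le C\eta_0 .
\end{equation}
Let $H_{k,j}$ be the restriction of $H_j$ to those points of $S_{k,j}\cap\{t\ge j\}$ which are in stage $k$ at time $j$. It is $\cF_{j-1}$-measurable. Put
$$\Phi_k=\sum_j1_{X_{k,j}^c}H_{k,j}\zeta_j,\qquad\Psi_k=\sum_{l\ge k}\Phi_l .$$
At each point $\Psi_k$ is a difference of two partial sums of $\Phi$. A point of $A_k\setminus A'_k$ is stopped at the latest on entering stage $k$. Therefore
\begin{equation}\label{psi}
|\Psi_k|\le2C_01_{A'_k}.
\end{equation}
Moreover $\Psi_{k_0}=\Phi$ on $\{t=\infty\}$. By \eqref{loss},
\begin{equation}\label{corr}
\Re\la\Psi_{k_0},D\ra\ge\tfrac12-C\eta_0 .
\end{equation}

\paragraph{Step 4. Almost orthogonality.}
We show that
\begin{equation}\label{orth}
|\la M_k\Phi_k,g\ra|\le Cs_k .
\end{equation}
Fix $k$, and let $\psi_j,u_j,u'_j$ be the functions which Theorem \ref{realize} (3) assigns to $H_{k,j}$. The martingale $\sum_j1_{\{n_k<i\}}H_j\zeta_j$ is bounded by $2C_01_{A_k}$. By orthogonality, $\sum_j\bE|H_{k,j}|^2\le C2^{-k}$. Summing \eqref{r3} over the blocks $i>k$ gives
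\begin{equation}\label{energy}
\sum_j\big(\bE|u_j|^2+\bE W_{k,j}|u'_j|^2\big)\le Cs_k^32^{-k}.
\end{equation}
Since $\hat g$ vanishes on $E$, we have $\la(M_k+R_k)\psi_j,g\ra=0$. The $u_j$ are supported in $A'_k$. So \eqref{r1} yields
$$|\la M_k\Phi_k,g\ra|\le\Big|\Big\la\sum u_j,g^{(k)}\Big\ra\Big|+\Big|\Big\la\sum u'_j,g\Big\ra\Big|+C4^{-k}/b_k .$$
We apply Lemma \ref{pair} twice, with $s=s_k$.

For the first term take $\lambda=\mu_k$. Then $w_j\le2$ on $S_{k,j}$, and by \eqref{r2} the hypothesis of the lemma holds when $k_0$ is large. By \eqref{energy} the term is at most
$$Cs_k+C(\mu_k/s_k)\,s_k^32^{-k}\le Cs_k .$$
For the second term take $\lambda=\lambda_k$. Then $w_j^4\le s_k^{-4}W_{k,j}$, and \eqref{r2} gives $|u'_j|\le C4^{-k}s_k^{-2}w_j^{-2}\le s_k/w_j^2$. By \eqref{energy} this term is at most
$$Cs_k+C(\lambda_k/s_k)\,s_k^{-4}\,s_k^32^{-k}\le Cs_k .$$
This proves \eqref{orth}.

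\paragraph{Step 5. The testing function.}
Put
$$F=\sum_kM_k\Phi_k=M_{k_0}\Psi_{k_0}+\sum_{k>k_0}(M_k-M_{k-1})\Psi_k .$$
The sums are finite. By \eqref{orth}, $|\la F,g\ra|\le C\eta_0$. The coefficients of $M_{k_0}$ are bounded by $d$, and those of $M_k-M_{k-1}$ by $b_{k-1}$. Hence \eqref{disj} and \eqref{psi} give
$$\|F\|_\infty\le2C_0d+C\eta_0 .$$
We may assume $b_{k_0}<d$, so that $1\in\Theta_{k_0}$. The term of $F$ with $\theta=1$ is then $d\,\Psi_{k_0}$. By \eqref{psi} and \eqref{indep}, the other terms contribute to $\la F,D\ra$ at most
$$2C_0\sum_k\ \sum_{\theta\in\Theta_k\setminus\{1\}}\bE_x\big[1_{A_k}(x\theta)|D(x)|\big]\le C\sum_kb_k^{-4}2^{-k}\le C\eta_0 .$$
Together with \eqref{corr} we obtain
$$\frac d2-C\eta_0\le\Re\la F,D-g\ra\le(2C_0d+C\eta_0)\|D-g\|_1 .$$
Choose $k_0$ so that $\eta_0$ is a sufficiently small multiple of $d$. Then \eqref{main} holds with $c=1/(5C_0)$.
\endproof

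\subsubsection*{Proof of Theorem \ref{three}}
Write $\cX=L^1_{\Gamma\setminus E}$. The infinite abelian group $\Gamma$ has a subgroup $\Gamma_0$ isomorphic to one of
\begin{equation}\label{groups}
\bZ,\qquad\bZ(p^\infty),\qquad\bigoplus_{i=1}^\infty\bZ/p_i\bZ,\qquad\bigoplus_{i=1}^\infty\bZ/p\bZ,
\end{equation}
where $p$ is prime and the $p_i$ are distinct primes. The group $G_0=G/\Gamma_0^\perp$ is standard. Averaging over $\Gamma_0^\perp$ is a contractive projection of $L^1(G)$ onto $L^1(G_0)$ which maps $\cX$ onto its subspace $\cX_0=L^1_{\Gamma_0\setminus E}$. Hence $L^1(G_0)/\cX_0$ embeds isometrically into $L^1(G)/\cX$, and we may assume $\Gamma=\Gamma_0$.

If $d^*(E)>0$, apply Theorem \ref{density}. If $d^*(E)=0$, apply Proposition \ref{zero}.
\endproof

\section{Appendix. Sets of Density Zero}
The following argument is a variant of the transfer by product kernels in \cite{b1,m2}.

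\begin{prop}\label{zero}
Let $\Gamma$ be one of the groups \eqref{groups} and $d^*(E)=0$. Then $L^1_{\Gamma\setminus E}$ contains a copy of $L^1$ which is complemented in $L^1(G)$.
\end{prop}
\proof
After translating $E$ we may assume $0\notin E$. For each integer $k$, the subgroup $k\Gamma$ is trivial or of finite index. In the second case $\{\g:\alpha+k\g\in E\}$ is null for every invariant mean and every $\alpha\in\Gamma$. Indeed, the image of such a mean under $\g\mapsto k\g$ becomes invariant after averaging over finitely many translates. Consequently, if a finite set $\Gamma'$ misses $E$ and $a\in\bN$, there are infinitely many $\g$ with
\begin{equation}\label{extend}
(\Gamma'+k\g)\cap E=\emptyset,\qquad|k|\le a .
\end{equation}
For the last group in \eqref{groups}, iterating \eqref{extend} gives an infinite subgroup $\Gamma_1$ which misses $E$. The space $L^1_{\Gamma_1}$ is the required copy.

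In the other three cases, multiplication by $k\ne0$ has finite kernel. So, as $\g\to\infty$, the character $e_\g$ becomes uniformly distributed on $\bT$ and independent of any fixed finite algebra. Let $\pi_j$ be real trigonometric polynomials on $\bT$ with $|\pi_j|\le1$ and $\|\pi_j-\sign\Re z\|_1<4^{-j}$. Using \eqref{extend}, choose inductively $\g_j\in\Gamma$, increasing finite algebras $\cF_j$, and symmetric signs $\s_j$, so that with $f_j=\pi_j\circ e_{\g_j}$:
\begin{enumerate}
\item the spectrum of each product of distinct $f_l$, $l\le j$, misses $E$;
\item $\s_j$ is $\cF_j$-measurable and independent of $\cF_{j-1}$;
\item $|f_j-\s_j|$ has an $\cF_j$-measurable majorant with integral at most $4^{-j}$.
\end{enumerate}
Replacing one factor at a time, we get for all signs $\alpha_j$,
$$\Big\|\prod_{j\le n}(1+\alpha_jf_j)-\prod_{j\le n}(1+\alpha_j\s_j)\Big\|_1\le\sum_j2^{j-1}4^{-j}\le\frac12 .$$
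The second products are the normalized indicators of the atoms generated by $\s_1,\dots,\s_n$. Let $\Sigma$ be generated by all $\s_j$. The map $\prod_{j\in S}\s_j\mapsto\prod_{j\in S}f_j$ therefore extends to an operator $U:L^1(\Sigma)\to L^1_{\Gamma\setminus E}$ with $\|UD-D\|_1\le\frac12\|D\|_1$. Thus $U$ is an embedding, and $U(\bE_\Sigma U)^{-1}\bE_\Sigma$ is a projection of $L^1(G)$ onto its range.
\endproof

\end{document}
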